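\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Pinching, presentations, and\\ negatively curved vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give elementary proofs of Belegradek's theorems on complete manifolds with a given fundamental group and given negative curvature bounds. In particular, over a closed negatively curved manifold of dimension at least three, only finitely many vector bundles of a given rank have total spaces that carry such metrics. The original proofs rely on $\mathbb R$-trees, the Rips machine, compactness theorems for Riemannian manifolds, and accessibility. We replace these by one subdivision of a presentation complex and by integration over straight simplices. For the vanishing of Pontrjagin classes under strong pinching, the only hypothesis that remains is finiteness of Betti numbers.
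\end{abstract}

\section{Introduction}

A complete negatively curved manifold is aspherical, so its fundamental group determines its homotopy type. In infinite volume this leaves much freedom. For instance, Anderson~\cite{And} put a complete metric with curvature between two negative constants on every vector bundle over a closed negatively curved manifold. Belegradek~\cite{Bel} discovered that most of this freedom disappears once the two constants are fixed. The purpose of this paper is to give a simpler proof of his results.

For $a\le b<0$, let $\mathcal M_{a,b,\pi,n}$ consist of the complete connected Riemannian $n$-manifolds with fundamental group isomorphic to $\pi$ and sectional curvature in $[a,b]$. Throughout, we say that $\pi$ \emph{splits} if it is a nontrivial amalgam or an HNN-extension over a virtually nilpotent subgroup.

Gromov and Thurston~\cite{GT} showed that curvature arbitrarily close to $-1$ does not force a manifold to admit a hyperbolic metric. Their examples have varying fundamental groups. For a fixed group one has the following~\cite[Theorem 1.1]{Bel}.

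\begin{thm}\label{pinching}
Suppose that $\pi$ has a finite classifying complex, is not virtually nilpotent, and does not split. For each $n$ there is $\epsilon>0$ with this property: for every $N\in\mathcal M_{-1-\epsilon,-1,\pi,n}$ there are a complete hyperbolic $n$-manifold $N'$ and a homotopy equivalence $h\colon N'\to N$ with $h^*TN\cong TN'$.
\end{thm}

The next statement is proved in~\cite[Theorem 1.2]{Bel} for finitely presented groups whose nilpotent subgroups have cohomological dimension at most two. Neither assumption is needed.

\begin{thm}\label{pontrjagin}
Let $\pi$ be a group whose Betti numbers $b_{4i}$, $i>0$, are finite. For each $n$ there is $\epsilon>0$ such that the rational Pontrjagin classes of every manifold in $\mathcal M_{-1-\epsilon,-1,\pi,n}$ vanish. In particular, this holds when $\pi$ is word-hyperbolic.
\end{thm}

The principal finiteness result of~\cite{Bel}, Theorem 1.4 there, shows that the pinching in Anderson's construction cannot be uniform.

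\begin{thm}\label{bundles}
Fix $a\le b<0$, an integer $k>0$, and a closed negatively curved manifold $M$ of dimension at least three. The rank $k$ vector bundles over $M$ whose total spaces carry a complete metric with sectional curvature in $[a,b]$ form finitely many isomorphism classes.
\end{thm}

Euler classes are controlled by intersection numbers, and these satisfy a finiteness theorem of their own~\cite[Theorem 1.5]{Bel}. Call a homotopy equivalence \emph{intersection preserving} if it respects $w_1$ and, for suitable orientations, all intersection numbers. For nonorientable manifolds these numbers are computed in the orientation covers.

\begin{thm}\label{intersections}
Let $\pi$ be finitely presented, with finite Betti numbers, and suppose that $\pi$ does not split. Then $\mathcal M_{a,b,\pi,n}$ contains finitely many manifolds up to intersection preserving homotopy equivalence.
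\end{thm}

For nonorientable manifolds, the hypothesis on Betti numbers is taken to include the subgroups of index two. The proof in~\cite{Bel} uses this as well.

In~\cite{Bel} all four theorems are deduced from a compactness argument. A divergent sequence of actions yields an $\mathbb R$-tree~\cite{Bes,Pau}, from which the Rips machine~\cite{BF} extracts a splitting. The remaining sequences subconverge in the equivariant Lipschitz topology~\cite{Fuk}, and invariants are compared along them~\cite[\S3.3]{Bel}. Theorem~\ref{pontrjagin} also requires hierarchical accessibility~\cite{DP}.

We use none of these steps. The observation is that it suffices to bound the displacement of generators \emph{up to an automorphism of $\pi$}, and this weaker bound has a direct proof (Theorem~\ref{displacement}). Map a presentation complex geodesically into the manifold, and cut its edges by small spheres of random radii placed in the thick part. Two sides of a triangle approach each other exponentially fast, so with boundedly many exceptions they cross the same spheres in the same order. Identifying the matching points leaves a complex with a bounded number of triangles, each of which is either short or lies in the thin part. If $\pi$ does not split, the short triangles carry all of $\pi$. Characteristic classes are then estimated by integration.

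The idea of matching the sides of triangles and collapsing comes from the canonical representatives of Rips and Sela~\cite{RS} and from Delzant~\cite{Del}, who used them to count subgroups of a hyperbolic group. Dahmani~\cite{Dah} treated relatively hyperbolic groups. Recent developments are~\cite{Laz} and~\cite{LKM}; the latter proves Paulin's theorem on outer automorphisms without the Rips machine, for residually finite groups. In those works the target is a fixed space, whereas here it varies and its injectivity radius is not bounded below. Presentation complexes were played against the thin parts of hyperbolic $3$-manifolds in~\cite{Whi,DP2,AL}. Random radii are a familiar device in the theory of metric partitions~\cite{CKR}, and integration of bounded forms over straight simplices is due to Thurston and Gromov~\cite{Gro}. For earlier estimates of intersection numbers, by Kapovich and by Reznikov, see~\cite{Bel2}.

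\paragraph{Synopsis of the paper.}
Section 2 collects the classical facts that we need. The displacement bound is proved in Section 3, and the four theorems follow in Section 4. The appendix contains a short proof that characteristic classes determine a vector bundle up to finite ambiguity.

\section{Thin parts, triangles and splittings}

We assume $n\ge2$ and rescale so that $b=-1$. An \emph{action} will mean a free, properly discontinuous, isometric action of $\pi$ on a Hadamard $n$-manifold $X$ with curvature in $[a,-1]$. A group with such an action is torsion-free. We write $N=X/\pi$. The letter $C$ denotes constants that may depend on $n$, $a$ and on fixed topological data, but never on $X$ or on the action.

\subsection{The thin part}

By volume comparison, a closed ball of radius $R$ in $X$ contains at most $P(R,r)$ points at mutual distances $\ge r$, where the integer $P(R,r)$ depends only on $R,r,n,a$. Put
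\[
X_t=\{p\in X: d(p,gp)<t\text{ for some }g\in\pi\setminus\{1\}\}.
\]
We use the Margulis lemma in the following form~\cite{BGS,Bow1,Bow2}: \emph{there is $\mu=\mu(n,a)>0$ such that the stabilizer in $\pi$ of each component of $X_\mu$ is virtually nilpotent.}

\begin{lem}\label{deep}
Let $\delta(R)=1/P(R+1,\mu)$. Every point within distance $R$ of a point of $X_{\delta(R)}$ lies in $X_\mu$.
\end{lem}

\begin{proof}
Let $J=P(R+1,\mu)$, and suppose that $g\ne1$, $d(p,gp)<1/J$ and $d(p,q)\le R$. The points $q,gq,\dots,g^Jq$ lie within $R+1$ of $p$, so two of them are less than $\mu$ apart. As $g$ has infinite order, $q\in X_\mu$.
\end{proof}

\subsection{Triangles and straight simplices}\label{straight}

A nondegenerate geodesic triangle has one \emph{internal point} on each side, placed so that the two segments issuing from any vertex have equal length. Parametrize such a pair of segments by arclength, as $c_1,c_2\colon[0,\ell]\to X$, running from the internal points to the common vertex. Then
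\begin{equation}\label{decay}
d(c_1(t),c_2(t))\le e^{-t}.
\end{equation}
By comparison it is enough to check this in $\mathbf H^2$. Let the sides at the vertex have lengths $\ell+\ell'$ and $\ell+\ell''$, and let $\theta$ be the angle between them. The half-angle formula gives
\[
\sin^2\frac\theta2=\frac{\sinh\ell'\,\sinh\ell''}{\sinh(\ell+\ell')\sinh(\ell+\ell'')}\le e^{-2\ell},
\]
so the distance $d$ in question satisfies $\sinh(d/2)=\sinh(\ell-t)\sin(\theta/2)\le e^{-t}/2$.

The \emph{straight simplex} on an ordered tuple of points of $X$ is obtained by successive geodesic coning. It lies in every ball that contains its vertices. For $i\ge2$, the volume of a straight $i$-simplex is bounded by a constant depending only on $i$~\cite{Gro,IY}.

Given $\alpha\in H_i(\pi;\mathbb Z)$, fix a cycle representing it in the homogeneous bar complex. For $x\in X$, replace each tuple $(g_0,\dots,g_i)$ in this cycle by the straight simplex on $(g_0x,\dots,g_ix)$, and project to $N$. We get a Lipschitz cycle $z(\alpha,x)$ representing $\alpha$, and
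\begin{equation}\label{volume}
\vol z(\alpha,x)\le C(\alpha)\qquad\text{if }i\ge2.
\end{equation}
Here the volumes of the simplices are added with the absolute values of their coefficients.

\subsection{Splittings}\label{trees}

By Bass--Serre theory~\cite{Ser}, \emph{a finitely generated group that does not split fixes a vertex whenever it acts on a simplicial tree, without inversions and with virtually nilpotent edge stabilizers.}

\begin{lem}\label{nosplit}
If $M$ is a closed negatively curved manifold of dimension $m\ge3$, then $\pi_1(M)$ is not virtually nilpotent and does not split.
\end{lem}

\begin{proof}
By Preissmann's theorem, virtually nilpotent subgroups of $\pi_1(M)$ are trivial or infinite cyclic, so their mod $2$ homology vanishes in degrees $m-1$ and $m$. The vertex groups of a splitting have infinite index. They correspond to noncompact covers of $M$, so their homology vanishes in degree $m$. If either assertion failed, we would get $H_m(M;\mathbb Z_2)=0$, directly or from the Mayer--Vietoris sequence.
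\end{proof}

\section{Bounding the displacement}

\subsection{Short and thin triangles}

Suppose that each vertex of a simplicial complex is given a point of $X$, called its \emph{label}. A triangle is \emph{short} if its labels are at mutual distances at most $4$. It is \emph{thin} if its labels lie in a single component of $X_\mu$.

\begin{prop}\label{complex}
Let $\pi$ be finitely presented. There is $C$ such that, for every action of $\pi$, one can find a simply connected simplicial $2$-complex $Z$ with a free simplicial $\pi$-action and an equivariant labelling, in which every triangle is short or thin and there are at most $C$ orbits of triangles.
\end{prop}

\begin{proof}
Fix a finite connected simplicial $2$-complex $K$ with fundamental group $\pi$. Map the vertices of its universal cover $\tilde K$ equivariantly to $X$, in general position, and identify each edge with the corresponding geodesic segment.

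\medskip\noindent\emph{Step 1: marking the edges.}
Let $\delta=\delta(2)\le1$ and $r=\delta/6$. Let $Y$ be maximal among the invariant subsets of $X\setminus X_\delta$ whose points are at mutual distances $\ge r$. Distinct points of one orbit in $X\setminus X_\delta$ are at least $6r$ apart, so by maximality every point of $X\setminus X_\delta$ lies within $r$ of $Y$. For each orbit in $Y$, independently, choose a radius uniformly at random in $[r,2r]$. Let $B_y$ be the closed ball about $y\in Y$ of the chosen radius $r_y$. These balls cover $X\setminus X_\delta$.

Mark each point at which an edge meets a sphere $\partial B_y$, and label it $y$. Also mark the vertices of $\tilde K$ and the internal points of all triangles, and label them by their own positions in $X$. Call the latter marks \emph{special}; an edge carries at most $C$ of them. Two spheres that meet belong to different orbits and have independent radii. So, almost surely, no mark receives two labels.

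\medskip\noindent\emph{Step 2: subdividing the triangles.}
The internal points divide each triangle of $\tilde K$ into a central triangle and three corners. The central triangle is short by~\eqref{decay}. Consider a corner with sides $c_1,c_2\colon[0,\ell]\to X$. List the marks on both sides together, in order of increasing parameter, breaking ties in favour of $c_1$. The list begins with $c_1(0),c_2(0)$ and ends with the common vertex. For each mark $m$ after the first two, draw the triangle spanned by $m$, the last mark on $c_1$ before $m$, and the last mark on $c_2$ before $m$. This triangulates the corner. Doing it equivariantly, we obtain a labelled subdivision $L$ of $\tilde K$.

Each new triangle is short or thin. Indeed, suppose that its earliest vertex lies on $c_1$, say, with parameter $t_0$, and that $m$ has parameter $t_1$. The interior of $\sigma=c_1([t_0,t_1])$ has no marks, and all three labels are within $1+2r<2$ of $\sigma$. If $\sigma$ is a point or lies in a ball $B_y$, the labels are at most $4r+2(1+2r)<4$ apart. Otherwise the interior of $\sigma$ misses all the balls and so lies in $X_\delta$. Its $2$-neighbourhood is connected, and lies in $X_\mu$ by Lemma~\ref{deep}.

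Call two marks of a corner a \emph{pair} if they are adjacent in the list, lie on opposite sides, and have the same label. If the predecessor of $m$ belongs to a pair, then both members of that pair are vertices of the triangle drawn for $m$. Hence the number of triangles in the corner with three distinct labels is at most the number of unpaired marks.

\medskip\noindent\emph{Step 3: the expected number of unpaired marks in a corner is at most $C$.}
For $y\in Y$ put $f_i(t)=d(y,c_i(t))$. These are convex functions, and $y$ labels at most four nonspecial marks of the corner. Put
\[
W_y=\{t:\min(f_1(t),f_2(t))\le2r\},\qquad w_y=\max_{t\in W_y}e^{-t},
\]
and disregard those $y$ for which $W_y$ is empty. If $j\le\min W_y<j+1$ for an integer $j$, then $y$ lies within $3$ of $c_1(j)$. Therefore
\[
\sum_y w_y\le P(3,r)\sum_{j\ge0}e^{-j}\le C.
\]
It is thus enough to show that $\partial B_y$ produces an unpaired mark with probability at most $Cw_y$. This is trivial if $w_y\ge r$, so assume that $w_y<r$.

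Call $t$ \emph{critical} if $r_y$ lies in the closed interval with endpoints $f_1(t)$ and $f_2(t)$. Critical parameters belong to $W_y$. By~\eqref{decay}, any given $t$ is critical with probability at most $w_y/r$. Consider the following \emph{test parameters}:
\begin{itemize}
\item $0$, $\ell$, and the points where $f_1$ and $f_2$ attain their minima;
\item the parameters in $W_y$ of special marks and of marks produced by spheres $\partial B_{y'}$ with $y'\ne y$.
\end{itemize}
For $t\in W_y$, both $c_1(t)$ and $c_2(t)$ are within $3r$ of $y$. So any $y'$ that occurs here is within $5r$ of $y$, and belongs to another orbit. It follows that there are at most $C$ test parameters, and that they are independent of $r_y$. The probability that one of them is critical is therefore at most $Cw_y$.

Suppose that none is critical and that $\partial B_y$ produces a mark. Then one of the $f_i$ is at most $r_y$ at its minimum point $t^*$. Since $t^*$ is not critical, both $f_1(t^*)$ and $f_2(t^*)$ are less than $r_y$. Since $0$ is not critical, convexity leaves two possibilities on $[0,t^*]$: neither function takes the value $r_y$, or each takes it exactly once. In the second case, every parameter in the closed interval between these two crossings is critical. No other mark can then have its parameter in that interval, so the two marks form a pair. The same argument applies on $[t^*,\ell]$. Thus all the marks produced by $\partial B_y$ are paired, which completes this step.

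\medskip\noindent\emph{Step 4: collapsing.}
The complex $K$ has finitely many corners. By Steps 2 and 3, the radii can be chosen so that $L$ has at most $C$ orbits of triangles with three distinct labels.

Declare two vertices of $L$ equivalent if they are joined by an edge path along which the label is constant. Let $Z$ be the simplicial complex whose vertices are the equivalence classes and whose simplices are the images of simplices of $L$. It inherits the action and the labelling. Only triangles with three distinct labels can survive in $Z$, and those that survive are short or thin.

The classes are connected, so every edge loop in $Z$ is, up to constant steps, the image of an edge loop in $L$. Hence $Z$ is simply connected. If $g\in\pi$ preserves a simplex of $Z$, then $g^6$ fixes a vertex and therefore its label. This gives $g^6=1$, so $g=1$.
\end{proof}

\subsection{The displacement theorem}

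\begin{thm}\label{displacement}
Let $\pi$ be a finitely presented group that is not virtually nilpotent and does not split, and let $S$ be a finite generating set. There is $D=D(\pi,S,n,a)$ such that for every action one can find $x\in X$ and $\phi\in\mathrm{Aut}(\pi)$ with
\[
d(x,\phi(s)x)\le D\qquad\text{for all }s\in S.
\]
Moreover, for every $R\ge0$ the closed $R$-ball about $x$ is disjoint from $X_{\delta(R+D)}$.
\end{thm}

\begin{proof}
Take $Z$ from Proposition~\ref{complex}. Let $Z'$ be the union of its vertices and closed triangles. Shrinking each component of $Z'$ to a point turns $Z$ into a simply connected graph, that is, a tree. Its edge stabilizers are trivial, so by~\S\ref{trees} the group $\pi$ preserves a component $Z_1$ of $Z'$. This component is a retract of $Z$ and hence is simply connected. It is a union of triangles because $\pi\ne1$.

Write $Z_1=A\cup B$, where $A$ is the union of the short triangles and $B$ is the union of the thin ones. Form the bipartite graph with a vertex for each component of $A$, a vertex for each component of $B$, and an edge for each component of $A\cap B$. It is a tree, since $Z_1$ is simply connected. The labels in a component of $B$ all lie in one component of $X_\mu$. So the stabilizers of components of $B$ are virtually nilpotent, and the same is true of the edge stabilizers. Again $\pi$ fixes a vertex. As $\pi$ is not virtually nilpotent, this vertex is a component $A_0$ of $A$.

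Put $Q=Z_1/\pi$ and $Q_0=A_0/\pi$. Choose a vertex $v\in A_0$, with image $\bar v\in Q_0$. Since $A_0$ is connected and invariant, $\pi_1(Q_0,\bar v)$ maps onto $\pi_1(Q,\bar v)\cong\pi$. The complex $Q$ is glued from at most $C$ triangles, so only finitely many combinatorial types of triples $(Q,Q_0,\bar v)$ occur. For each type, fix once and for all an isomorphism $\iota\colon\pi\to\pi_1(Q,\bar v)$ and edge loops $\gamma_s$ in $Q_0$ representing $\iota(s)$, $s\in S$. Let $D$ be four times the greatest length of any of these finitely many loops.

For the given action, let $\phi$ be the composition of $\iota$ with the isomorphism $\pi_1(Q,\bar v)\to\pi$ defined by the covering $(Z_1,v)\to(Q,\bar v)$. The loop $\gamma_s$ lifts to a path in $A_0$ from $v$ to $\phi(s)v$. Consecutive labels along this path are at most $4$ apart. Hence the label $x$ of $v$ satisfies $d(x,\phi(s)x)\le D$.

If the $R$-ball about $x$ met $X_{\delta(R+D)}$, then by Lemma~\ref{deep} the closed $D$-ball about $x$ would lie in a component of $X_\mu$. That component would be preserved by $\phi(S)$, hence by $\pi$, and $\pi$ would be virtually nilpotent.
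\end{proof}

\section{Applications}

\subsection{Strongly pinched manifolds}\label{strong}

The Pontrjagin forms of $N$ are universal polynomials in the curvature tensor, which is in turn determined linearly by the sectional curvatures. So their pointwise norms are at most $C$. Integrating over $z(\alpha,x)$ and using~\eqref{volume}, we get
\begin{equation}\label{pbound}
|\langle p_i(TN),\alpha\rangle|\le C(\alpha)\qquad\text{for }\alpha\in H_{4i}(\pi;\mathbb Z),\ i>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{pontrjagin}]
In constant curvature $-1$, the curvature matrix in an orthonormal coframe is $(-\theta_j\wedge\theta_k)$. Its square is zero, so the Pontrjagin forms vanish. For curvature in $[-1-\epsilon,-1]$ with $\epsilon\le1$ their norms are therefore at most $C\epsilon$, and the bound in~\eqref{pbound} improves to $C(\alpha)\epsilon$. Choose finitely many integral classes $\alpha$ that span $H_{4i}(\pi;\mathbb Q)$ for all $0<4i\le n$. For small $\epsilon$, all the corresponding integers $\langle p_i(TN),\alpha\rangle$ have absolute value less than $1$, and so vanish.

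Finally, a torsion-free word-hyperbolic group has a finite classifying complex. For a group with torsion the class is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pinching}]
Suppose that $N_j=X_j/\rho_j(\pi)$ are counterexamples with curvature in $[-1-1/j,-1]$. Apply Theorem~\ref{displacement} with $a=-2$. After composing each $\rho_j$ with an automorphism, we have points $x_j$ that are moved at most $D$ by the generators and at least $\delta(D)$ by every nontrivial element.

Identify $(X_j,x_j)$ with $(\mathbf H^n,o)$ by means of exponential maps. By Rauch comparison, the distance functions converge uniformly on compact sets to the hyperbolic one. By the Arzel\`a--Ascoli theorem we may assume that each $\rho_j(g)$ converges, uniformly on compact sets, to an isometry $\rho(g)$ of $\mathbf H^n$. Then $\rho$ is a homomorphism and $d(o,\rho(g)o)\ge\delta(D)$ for $g\ne1$. So $\rho$ is injective with discrete torsion-free image, and $N'=\mathbf H^n/\rho(\pi)$ is a manifold.

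Let $K$ be a finite simplicial classifying complex for $\pi$, with ordered vertices. Send a chosen lift of each vertex to $o$, and extend by straight simplices to equivariant maps $F_j\colon\tilde K\to X_j$ and $F\colon\tilde K\to\mathbf H^n$. Points on a geodesic segment are determined by their distances to its ends, so $F_j\to F$ uniformly on compact sets. The maps descend to homotopy equivalences $K\to N_j$ and $K\to N'$. For a contradiction it suffices to find an equivariant isomorphism $F^*T\mathbf H^n\to F_j^*TX_j$ for large $j$.

Choose points $q_0,\dots,q_n\in\mathbf H^n$ that do not lie in a hyperplane. Choose a compactly supported continuous function $\psi$ on $\tilde K$ that is nonzero somewhere on every orbit. For $z\in\tilde K$, $g\in\pi$ and $0\le i\le n$, put
\[
v_{g,i}=\psi(g^{-1}z)\exp_{F(z)}^{-1}(\rho(g)q_i),\qquad
v^j_{g,i}=\psi(g^{-1}z)\exp_{F_j(z)}^{-1}(\rho_j(g)q_i),
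\]
where the second exponential map is that of $X_j$. Locally in $z$, only finitely many of these vectors are nonzero. The $v_{g,i}$ span $T_{F(z)}\mathbf H^n$. Angles in $X_j$ lie between the comparison angles for curvatures $-1-1/j$ and $-1$. Hence the inner products of the $v^j_{g,i}$ converge, locally uniformly in $z$, to those of the $v_{g,i}$. Define equivariant bundle maps by
\[
A_jw=\sum_{g,i}\langle w,v_{g,i}\rangle\,v^j_{g,i},\qquad
Aw=\sum_{g,i}\langle w,v_{g,i}\rangle\,v_{g,i}.
\]
Then $A$ is positive definite. Since $K$ is compact, $|A_jw|\to|Aw|$ uniformly on unit vectors. So $A_j$ is an isomorphism for large $j$.
\end{proof}

\subsection{Intersection numbers}

\begin{lem}\label{intbound}
Let $N$ be oriented and let $z,z'$ be Lipschitz cycles of complementary dimensions. If the injectivity radius exceeds $\eta\in(0,1]$ at every point of $z$, then
\[
|z\cdot z'|\le C(n,a,\eta)\,\vol(z)\vol(z').
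\]
\end{lem}

\begin{proof}
The Levi-Civita connection determines a Thom form on $TN$~\cite{MQ}. After pulling it back by a radial map, we may assume that it is supported in $\{|v|\le\eta\}$. It is a universal polynomial in the curvature and in the components of $v$ and $\nabla v$, with coefficients that are fixed smooth functions of $|v|^2$. So its norm in the Sasaki metric is bounded by a constant $C(n,a,\eta)$.

Let $U\subset N$ be the open set where the injectivity radius exceeds $\eta$. The map $(p,v)\mapsto(p,\exp_pv)$ identifies the $\eta$-disc bundle over $U$ with a closed neighbourhood of the diagonal in $U\times N$. Its inverse has bounded differential. Indeed, a Jacobi field $J$ along $t\mapsto\exp_p(tv)$ satisfies $|J'(0)|\le C(|J(0)|+|J(1)|)$, because $|J|$ is convex and $|J''|\le C|J|$.

Transport the Thom form to this neighbourhood and extend it by zero. We obtain a bounded closed form on $U\times N$ that is dual to the diagonal. Its integral over $z\times z'$ is $\pm z\cdot z'$.
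\end{proof}

\begin{proof}[Proof of Theorem~\ref{intersections}]
Suppose first that $\pi$ is virtually nilpotent. The group $\mathbb Z$ splits, so $\pi$ is trivial or parabolic, and in either case it preserves the horospheres about some ideal point~\cite{Bow2}. Then $N$ is homeomorphic to a product with $\mathbb R$, and all intersection numbers vanish. Only $w_1$ remains, and it lies in the finite group $H^1(\pi;\mathbb Z_2)$.

Otherwise, compose each action with the automorphism given by Theorem~\ref{displacement}. We may fix $w_1\in H^1(\pi;\mathbb Z_2)$; let $\pi'$ be its kernel. Choose finitely many integral classes $\alpha$ that span $H_i(\pi';\mathbb Q)$ for all $i\le n$. Each fixed element of $\pi$ moves $x$ a bounded distance. So the cycles $z(\alpha,x)$ in $X/\pi'$ lie within a bounded distance of the image of $x$, where the injectivity radius is bounded below. Their volumes are bounded by~\eqref{volume} in dimensions $i\ge2$, and by the displacement bound in dimensions $i\le1$.

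By Lemma~\ref{intbound}, the intersection numbers of these cycles are bounded integers. They determine the intersection pairings, so only finitely many pairings occur. If two manifolds have the same $w_1$ and the same pairings, the homotopy equivalence that induces the identity of $\pi$ is intersection preserving.
\end{proof}

\subsection{Normal bundles}

Theorem~\ref{bundles} is the case of zero sections in the following statement, also due to Belegradek~\cite[\S4.3]{Bel}.

\begin{thm}
Let $M$ be a closed negatively curved manifold of dimension $m\ge3$, and fix $n>m$ and $a\le b<0$. Consider all $\pi_1$-injective smooth embeddings of $M$ into complete $n$-manifolds with sectional curvature in $[a,b]$. Their normal bundles form finitely many isomorphism classes.
\end{thm}

\begin{proof}
Let $M\subset N$ be such an embedding, with normal bundle $\nu$ of rank $k=n-m$. Replacing $N$ by a cover, we may assume that the inclusion is a homotopy equivalence. By~\eqref{pbound}, the total rational Pontrjagin class of $TN|_M=TM\oplus\nu$ takes finitely many values. Dividing by $p(TM)$, we see that the same is true of $p(\nu)$.

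Let $\hat M\subset\hat N$ be the finite covers that correspond to the kernel $\hat\pi$ of $\pi_1(M)\to H_1(M;\mathbb Z_2)$. Both are orientable, and so is the pullback $\hat\nu$ of $\nu$. By Theorem~\ref{classify} it remains to show that the rational Euler class of $\hat\nu$ takes finitely many values. It is zero if $k=1$, so let $k\ge2$. For $\alpha\in H_k(\hat M;\mathbb Z)$ we have
\[
\langle e(\hat\nu),\alpha\rangle=\pm[\hat M]\cdot\alpha,
\]
where the intersection number is taken in $\hat N$.

By Lemma~\ref{nosplit}, Theorem~\ref{displacement} applies to $\hat\pi$ and gives $x$ and $\phi$. Since $H_m(\hat\pi;\mathbb Z)\cong\mathbb Z$, the automorphism $\phi$ preserves $[\hat M]$ up to sign. So $\pm[\hat M]$ is represented by the straight cycle $z$ built from a fixed bar cycle with the vertices $\phi(g)x$ in place of $gx$. This cycle has bounded volume and stays within a bounded distance of the image of $x$. The injectivity radius along it is thus bounded below.

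The class $\alpha$ is represented by $z(\alpha,x)$, whose volume is bounded by~\eqref{volume}. Lemma~\ref{intbound} now gives $|\langle e(\hat\nu),\alpha\rangle|\le C(\alpha)$. Letting $\alpha$ run through a finite generating set of $H_k(\hat M;\mathbb Z)$ completes the proof.
\end{proof}

\appendix
\section{Bundles with given characteristic classes}

The following fact is known; compare the appendix of~\cite{Bel}. Twisted coefficients allow one to treat orientable and nonorientable bundles together.

\begin{thm}\label{classify}
Let $K$ be a finite connected complex, and let $\hat K\to K$ be a finite cover on which every class in $H^1(K;\mathbb Z_2)$ vanishes. Up to finitely many possibilities, a rank $k$ vector bundle over $K$ is determined by its rational Pontrjagin classes and the rational Euler class of its pullback to $\hat K$.
\end{thm}

\begin{proof}
There are finitely many choices for $w=w_1$. The data determine the integral Pontrjagin classes up to torsion. By the transfer, they also determine the twisted Euler class $e\in H^k(K;\mathbb Z^w)$ up to sign and torsion. All these cohomology groups are finitely generated, so we may fix $w$, $e$ and the integral classes $p_i$.

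For odd $k$, let $E_0=K(\mathbb Z_2,1)$. For even $k$, let $E_0=S^\infty\times_{\mathbb Z_2}K(\mathbb Z,k)$, where $\mathbb Z_2$ acts on $K(\mathbb Z,k)$ by $-1$; a map into this space is determined up to homotopy by a pair $(w,e)$. The universal characteristic classes define a map
\[
BO(k)\longrightarrow E=E_0\times\prod_{0<2i<k}K(\mathbb Z,4i).
\]
It is an isomorphism on fundamental groups. On universal covers it is an isomorphism in rational cohomology, because $H^*(BSO(k);\mathbb Q)$ is the polynomial algebra on the $p_i$ with $0<2i<k$, together with $e$ when $k$ is even. By Serre's theorem, its homotopy fibre is connected and has finite homotopy groups.

Our bundles all give the same homotopy class $K\to E$. Up to homotopy, a lift of this map to $BO(k)$ over one skeleton of $K$ has only finitely many extensions over the next. Hence there are finitely many lifts, and so finitely many bundles.
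\end{proof}

\end{document}
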